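\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{hyperref}

\newcommand\bC{{\mathbb C}}
\newcommand\bH{{\mathbb H}}
\newcommand\bP{{\mathbb P}}
\newcommand\bQ{{\mathbb Q}}
\newcommand\bR{{\mathbb R}}
\newcommand\bS{{\mathbb S}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\cO{{\mathcal O}}
\newcommand\Hyp{{\mathbf H}}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\SO}{SO}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[Contact threefolds]{Complex contact threefolds
with arbitrary fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}

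\begin{document}

\begin{abstract}
We prove that every finitely presented group is the fundamental
group of a compact complex threefold with a holomorphic contact
structure. This strengthens Taubes' theorem on the fundamental
groups of complex threefolds. It contrasts with the K\"ahler case,
where the only contact threefolds are $\bP^3$ and the projectivized
cotangent bundles of surfaces. For each group, including the
trivial one, we obtain infinitely many homotopy types of contact
threefolds of algebraic dimension zero. They are resolved quotients
of domains in $\bP^3$ by Kleinian groups, built by a variation on a
construction of Panov--Petrunin.
\end{abstract}

\maketitle
\tableofcontents

\section{Contact threefolds}

\begin{definition}
A {\it contact structure} on a complex threefold $X$ is a
holomorphic subbundle $D\subset T_X$ which is locally the kernel of
a holomorphic $1$-form $\theta$ with $\theta\wedge d\theta$ nowhere
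zero. Equivalently, $D$ has rank $2$ and the Lie bracket induces an
isomorphism
\begin{align}\label{levi}
\wedge^2D\xrightarrow{\ \sim\ }L\coloneqq T_X/D.
\end{align}
A {\it contact threefold} is a connected complex threefold with a
contact structure.
\end{definition}

\begin{example}\label{p3}
Let $(V,\omega)$ be a $4$-dimensional complex symplectic vector
space. The space $\bP(V)\simeq\bP^3$ of lines in $V$ has a
$\PSp(V)$-invariant contact structure, given by
$$D_{[v]}={\rm Hom}(\bC v,\,v^\perp/\bC v)\subset
{\rm Hom}(\bC v,\,V/\bC v).$$
\end{example}

\begin{example}\label{cotangent}
For a complex surface $S$, the Liouville form on $T^*S$ induces a
contact structure on the bundle $\bP(T^*S)$ of lines in $T^*S$.
\end{example}

\begin{remark}\label{problem}
By Ye \cite{ye}, Examples \ref{p3} and \ref{cotangent} are the only
projective contact threefolds. Peternell \cite{pet} extended this to
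the K\"ahler case, and Frantzen--Peternell \cite{frp} to threefolds
which are bimeromorphic to a K\"ahler manifold and not rationally
connected. The fundamental groups in these cases are K\"ahler groups.

There are other compact contact threefolds, such as the Iwasawa
manifold, compact quotients of ${\rm SL}_2(\bC)$, and twistor spaces
of hyperbolic $4$-manifolds. To our knowledge, it has been open
whether a contact structure on a compact threefold puts any
restriction on its fundamental group. Theorem \ref{main} shows that
it does not.
\end{remark}

\begin{definition}\label{adm}
An action of a group $\Gamma$ on a contact threefold $(U,D)$ by
biholomorphisms preserving $D$ is {\it admissible} if it is properly
discontinuous, and every nontrivial stabilizer $\Gamma_x$ is
generated by an involution acting on $D_x$ by $-1$.
\end{definition}

\begin{example}\label{two-inv}
Let $U=\bC^3$ and $\theta=dz+x\,dy-y\,dx$. The involutions
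$(-x,-y,z)$ and $(-x,y,-z)$ both preserve $D=\ker\theta$. The first
is admissible, and its fixed curve is transverse to $D$. The second
is not admissible, and its fixed curve is tangent to $D$.
\end{example}

By (\ref{levi}), an involution as in Definition \ref{adm} acts
trivially on $L_x$. Its eigenvalues on $T_xU$ are therefore
$(-1,-1,1)$. So the points with nontrivial stabilizer form a closed
smooth curve $Z\subset U$, possibly empty or disconnected. Let
$\widetilde U\to U$ be the blow-up of $Z$.

\begin{proposition}\label{quotient}
Suppose that $\Gamma$ acts admissibly on $U$, and set
$X=\widetilde U/\Gamma$.
\begin{enumerate}
\item $X$ is a contact threefold. It is compact if $U/\Gamma$ is.
\item If $U$ is simply connected, then
$\pi_1(X)\simeq\Gamma/\Gamma_{\rm fix}$, where $\Gamma_{\rm fix}$ is
the subgroup generated by the elements with a fixed point in $U$.
\end{enumerate}
\end{proposition}

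\begin{proof}
The action on $\widetilde U$ is properly discontinuous. It is free
away from the exceptional divisor, and there the contact structure
descends.

Near a point of $Z$, choose coordinates in which the stabilizer is
generated by $\sigma(x,y,z)=(-x,-y,z)$. On the chart of
$\widetilde U$ with coordinates $(x,v,z)$, where $y=xv$, the
involution acts by $(-x,v,z)$. So the quotient is smooth, with
coordinates $(u,v,z)$ where $u=x^2$. The other chart is symmetric.

Let $\theta$ be a local contact form. Then $\sigma^*\theta=g\theta$,
and $g(0)=1$ because $\sigma$ acts trivially on $L_0$. Replacing
$\theta$ by $\theta+\sigma^*\theta$ and shrinking the chart, we may
assume that $\theta$ is invariant. It is then a linear combination of
\begin{gather*}
dz,\qquad x\,dx=\tfrac12du,\qquad y\,dx=\tfrac12v\,du,\\
x\,dy=\tfrac12v\,du+u\,dv,\qquad y\,dy=\tfrac12v^2du+uv\,dv,
\end{gather*}
with coefficients holomorphic in $x^2=u$, $xy=uv$, $y^2=uv^2$ and
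$z$. Thus $\theta$ defines a holomorphic $1$-form in the coordinates
$(u,v,z)$. Moreover,
$$\theta\wedge d\theta=h\,dx\wedge dy\wedge dz
=\tfrac12h\,du\wedge dv\wedge dz$$
for a nowhere vanishing invariant function $h$. So this $1$-form is
a contact form on the chart of $X$. The resulting local contact
structures agree off the exceptional divisor, hence everywhere. The
claim on compactness holds because $X\to U/\Gamma$ is proper. This
proves (1).

For (2), we use Armstrong's theorem \cite{arm}: if a group acts
properly discontinuously on a simply connected manifold, then the
fundamental group of the orbit space is the quotient of the group by
the subgroup generated by the elements with a fixed point. Blowing
up $Z$ changes neither the fundamental group of $U$ nor the set of
such elements.
\end{proof}

\section{Quotients by Kleinian groups}

We write $\Hyp^n$ for real hyperbolic space and $\bH$ for the
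quaternions. The {\it point reflection} at $x\in\Hyp^4$ is the
isometry which fixes $x$ and acts by $-1$ on the tangent space. It
preserves orientation, and has no fixed point on the sphere at
infinity $\bS^3$.

A finitely generated subgroup $\Gamma\subset\Isom(\Hyp^n)$ is
{\it convex cocompact} if an orbit map $\Gamma\to\Hyp^n$ is a
quasi-isometric embedding. Let $\Lambda\subset\bS^{n-1}$ be the limit
set of such a group. Then $\Gamma$ acts properly discontinuously and
cocompactly both on the convex hull of $\Lambda$ and on
$\Hyp^n\cup(\bS^{n-1}\setminus\Lambda)$, see \cite{bou, bow}.

\begin{definition}\label{adm-group}
A subgroup $\Gamma\subset\Isom^+(\Hyp^4)$ is {\it admissible} if
\begin{enumerate}
\item it is convex cocompact,
\item every nontrivial finite subgroup is generated by a point
reflection, and
\item its torsion-free subgroups have cohomological dimension at
most $2$.
\end{enumerate}
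\end{definition}

We recall how $\Isom^+(\Hyp^4)$ acts on $\bP^3$. Let $V=\bH^2$, with
scalars acting on the right, and let $\Sp(1,1)$ be the group of
$\bH$-linear maps preserving the Hermitian form
$$h(p,q)=\bar p_1q_1-\bar p_2q_2.$$
View $V$ as a complex vector space, with coordinates given by
$p_k=z_k+jw_k$. Write $h=\eta+j\omega$ with $\eta$ and $\omega$
complex-valued. Then
$$\omega=dz_1\wedge dw_1-dz_2\wedge dw_2.$$
So $\Sp(1,1)\subset\Sp(V,\omega)$ preserves the contact structure of
Example \ref{p3}. It also commutes with the {\it twistor fibration}
$$\tau\colon\bP(V)\to\bH\bP^1=\bS^4,\qquad v\bC\mapsto v\bH,$$
a fiber bundle whose fibers are lines in $\bP^3$.

In the coordinate $q=p_1p_2^{-1}$, the ball $|q|<1$ is the
Poincar\'e model of $\Hyp^4$. This identifies $\Sp(1,1)/\{\pm1\}$
with $\Isom^+(\Hyp^4)$, and $\PSp(V)\simeq\SO_5(\bC)$ with its
complexification. Taking $h$-orthogonal complements defines an
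equivariant involution $q\mapsto\bar q^{\,-1}$ of $\bS^4$, which
exchanges the two hemispheres and fixes the equator pointwise. So
$\bS^4$ is, equivariantly, the double of $\Hyp^4\cup\bS^3$.

\begin{proposition}\label{domain}
Let $\Gamma$ be an admissible group, with limit set $\Lambda$. Then
$$U\coloneqq\tau^{-1}(\bS^4\setminus\Lambda)\subset\bP^3$$
is connected and simply connected, and $\Gamma$ acts on it
admissibly and cocompactly.
\end{proposition}

\begin{proof}
Set $A=\Hyp^4\cup(\bS^3\setminus\Lambda)$, a contractible manifold
with boundary. Its double is $\Omega=\bS^4\setminus\Lambda$. The
action is properly discontinuous and cocompact on $A$, hence on
$\Omega$, and hence on $U$ because $\tau$ is proper.

Stabilizers are finite, so a nontrivial one is generated by a point
reflection $\sigma$. After conjugating in $\Sp(1,1)$, we have
$\sigma={\rm diag}(-1,1)$. Its eigenspaces $V_\pm$ are
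$\omega$-orthogonal symplectic planes, and its fixed locus is the
union of the two lines $\bP(V_\pm)$. For $0\neq v\in V_\pm$ we have
$v^\perp=\bC v\oplus V_\mp$. So
$D_{[v]}={\rm Hom}(\bC v,V_\mp)$, on which $\sigma$ acts by $-1$.
Thus the action is admissible.

By Selberg's lemma, there is a torsion-free normal subgroup
$\Gamma_0\subset\Gamma$ of finite index. It acts freely and
cocompactly on $A$, so
$H^k_c(A;\bZ)\simeq H^k(\Gamma_0;\bZ\Gamma_0)$ by
\cite[Ch.~VIII, Sec.~7]{brown}. This group vanishes for $k\geq3$ by
Definition \ref{adm-group}(3). Lefschetz duality now gives
$$H_0(A,\partial A)=H_1(A,\partial A)=0,$$
so $\partial A$ is nonempty and connected. By van Kampen's theorem,
the double $\Omega$ is connected and simply connected. The same then
holds for the $\bP^1$-bundle $U\to\Omega$.
\end{proof}

\begin{definition}
For an admissible group $\Gamma$, we set
$X_\Gamma\coloneqq\widetilde U/\Gamma$, with $U$ as in Proposition
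\ref{domain}.
\end{definition}

The nontrivial elements of $\Gamma$ with a fixed point in $U$ are
exactly its involutions. So Proposition \ref{quotient} gives:

\begin{corollary}\label{pi1}
$X_\Gamma$ is a compact contact threefold, and $\pi_1(X_\Gamma)$ is
the quotient of $\Gamma$ by the subgroup generated by its
involutions.
\end{corollary}

\begin{proposition}\label{betti}
Let $\Gamma$ be an admissible group with $n$ conjugacy classes of
involutions, and put $b_i(\Gamma)=\dim H^i(\Gamma;\bQ)$. Then
$$b_1(X_\Gamma)=b_1(\Gamma),\quad
b_2(X_\Gamma)=2b_2(\Gamma)+2n+1,\quad
b_3(X_\Gamma)=2b_1(\Gamma).$$
\end{proposition}

\begin{proof}
We keep the notation of the previous proof. The compact oriented
orbifold $A/\Gamma$ has the rational cohomology of $\Gamma$, which
vanishes in degrees at least $3$. Its double $M=\Omega/\Gamma$
retracts onto it. So by Lefschetz duality,
$$b_i(M)=b_i(\Gamma)+b_{4-i}(\Gamma).$$
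The class $c_1(L)$ has degree $2$ on the fibers of
$U/\Gamma_0\to\Omega/\Gamma_0$. Applying the Leray--Hirsch theorem
and taking $\Gamma/\Gamma_0$-invariants gives
$$b_i(U/\Gamma)=b_i(M)+b_{i-2}(M).$$
Each involution fixes one line over each hemisphere, so $Z$ consists
of $2n$ orbits of lines. By the blow-up formula, again followed by
taking invariants, each orbit adds $1$ to $b_2$ and to $b_4$.
\end{proof}

\begin{proposition}\label{algdim}
Let $\Gamma$ be admissible and Zariski dense in $\PSp(V)$. Then every
meromorphic function on $X_\Gamma$ is constant. Furthermore,
$X_\Gamma$ is not bimeromorphic to a K\"ahler manifold, and is not
of the form $\bP(T^*S)$.
\end{proposition}

\begin{proof}
A meromorphic function on $X_\Gamma$ gives a $\Gamma$-invariant
meromorphic function $\varphi$ on $U$. By Barth \cite{barth}, a
meromorphic function on a connected open subset of $\bP^3$ containing
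a line is rational. So the stabilizer of $\varphi$ in $\PSp(V)$ is
Zariski closed, and it contains $\Gamma$. It is therefore all of
$\PSp(V)$, which is transitive on $\bP^3$. Thus $\varphi$ is constant.

A general fiber of $\tau$ has a neighborhood $W\subset U$ which
embeds into $X_\Gamma$. The lines contained in $W$ fill an open set,
and $T_{X_\Gamma}$ is ample on each of them. So $X_\Gamma$ has no
nonzero holomorphic $2$-form. By Kodaira's theorem, a compact
K\"ahler manifold bimeromorphic to $X_\Gamma$ would be projective,
contradicting the first paragraph.

Finally, suppose $X_\Gamma\simeq\bP(T^*S)$. The lines in $W$ through
a point of our fiber still fill an open set. Their pushforwards to
$S$ are homologous cycles through a common point, and two of them
are supported on distinct irreducible curves. So $S$ has a divisor of
positive self-intersection and is projective. Then $X_\Gamma$ is
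projective, which is again a contradiction.
\end{proof}

\section{Kleinian groups from $2$-complexes}

Given a finite $2$-complex, we will build an admissible group in two
steps. The $1$-skeleton gives a free group preserving a plane
$\Hyp^2\subset\Hyp^4$. Each $2$-cell is replaced by a disk with cone
points, which leaves this plane in its own normal direction.

We use the hyperboloid model
$\Hyp^4\subset\bR^{4,1}=\bR^{2,1}\oplus\bR^2$, with
$\Hyp^2\subset\bR^{2,1}$. For $p\in\Hyp^2$, a unit vector
$\nu\in\bR^2$, and $s\geq0$, write
$$[p,s,\nu]\coloneqq(\cosh s)\,p+(\sinh s)\,\nu\in\Hyp^4.$$
This is the point at distance $s$ from $p$ in the normal direction
$\nu$.

\begin{lemma}\label{angle}
Let $0\leq\kappa<1$ and set $c(\kappa)=\log\frac{8}{1-\kappa}$. If
$\langle\nu,\nu'\rangle\leq\kappa$, then
$$d([p,s,\nu],[p',s',\nu'])\geq s+d(p,p')+s'-c(\kappa).$$
In particular, if two geodesic segments of lengths $s,s'$ leave a
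point at an angle $\alpha$ with $\cos\alpha\leq\kappa$, then their
endpoints are at least $s+s'-c(\kappa)$ apart.
\end{lemma}

\begin{proof}
Let $t$ be the distance to be estimated. Then
\begin{align*}
e^t\geq\cosh t
&=\cosh s\,\cosh s'\,\cosh d(p,p')
-\langle\nu,\nu'\rangle\sinh s\,\sinh s'\\
&\geq(1-\kappa)\cosh s\,\cosh s'\,\cosh d(p,p')\\
&\geq\tfrac18(1-\kappa)\,e^{s+s'+d(p,p')}.
\end{align*}
The last statement is the case $p=p'$.
\end{proof}

Next is a form of the local-to-global principle for
quasi-geodesics \cite{gromov}. Let
$(x\cdot y)_w=\frac12(d(x,w)+d(y,w)-d(x,y))$ be the Gromov product.
Fix $\delta>0$ such that for all points of $\Hyp^4$,
\begin{align}\label{hyp}
(x\cdot z)_w\geq\min\{(x\cdot y)_w,(y\cdot z)_w\}-\delta.
\end{align}

\begin{lemma}\label{local-global}
Let $c>0$ and $r=4(c+\delta)$. Let $f\colon Y\to\Hyp^4$ be a
$1$-Lipschitz map from a geodesic metric space, such that
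\begin{align}\label{local}
d(f(x),f(y))\geq d(x,y)-c\quad\text{whenever }d(x,y)\leq2r.
\end{align}
Then $d(f(x),f(y))\geq\frac12d(x,y)-2r$ for all $x,y\in Y$.
\end{lemma}

\begin{proof}
Put $n=\lfloor d(x,y)/r\rfloor$. Let $x_0,\dots,x_n\in\Hyp^4$ be the
images of the points at distance $0,r,\dots,nr$ from $x$ along a
geodesic to $y$. By (\ref{local}),
$$d(x_i,x_{i+1})\geq r-c\quad\text{and}\quad
(x_{i-1}\cdot x_{i+1})_{x_i}\leq c/2.$$
We claim that $(x_0\cdot x_{i+1})_{x_i}\leq c/2+\delta$ for
$0\leq i<n$. This is clear for $i=0$. If it holds for $i-1$, then
$$(x_0\cdot x_{i-1})_{x_i}=d(x_{i-1},x_i)-(x_0\cdot x_i)_{x_{i-1}}
\geq r-3c/2-\delta>c/2+\delta.$$
Applying (\ref{hyp}) to $x_{i-1},x_0,x_{i+1}$ with base point $x_i$
gives the claim for $i$. Hence
$$d(x_0,x_{i+1})\geq d(x_0,x_i)+(r-c)-(c+2\delta)=d(x_0,x_i)+r/2.$$
So $d(f(x),f(y))\geq nr/2-r\geq\frac12d(x,y)-2r$.
\end{proof}

\begin{lemma}\label{graph}
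Let $F$ be the fundamental group of a finite connected graph, and
let $R>0$. There is an embedding of $F$ into $\Isom^+(\Hyp^2)$ as a
convex cocompact group, with the following property. If $\gamma\in F$
is freely homotopic to an embedded cycle of the graph, and $a$ is
its axis, then
$$d(a,ga)\geq R\quad\text{for all }
g\in F\setminus\langle\gamma\rangle.$$
\end{lemma}

\begin{proof}
Give every edge length $\lambda$, and choose a cyclic order on the
edges at each vertex. Let $T$ be the universal covering tree. Develop
$T$ into $\Hyp^2$ isometrically on each edge, so that the edges at a
vertex of valence $k$ leave it in the chosen order, at angles
$2\pi/k$. The resulting map $f\colon T\to\Hyp^2$ is unique up to
$\Isom^+(\Hyp^2)$. Hence it is equivariant for a homomorphism
$F\to\Isom^+(\Hyp^2)$.

A segment of length less than $\lambda$ in $T$ contains at most one
vertex. So by Lemma \ref{angle}, condition (\ref{local}) holds for
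all large $\lambda$, with $c$ depending only on the valences. By
Lemma \ref{local-global}, the map $f$ is a quasi-isometric embedding,
with constants independent of $\lambda$. As $F$ is torsion-free, it
acts faithfully, and it is convex cocompact.

By the stability of quasi-geodesics \cite[Ch.~III.H]{bh}, the image
of any line in $T$ lies within Hausdorff distance $H$ of a geodesic,
where $H$ is independent of $\lambda$. For the line $l\subset T$
preserved by $\gamma$, this geodesic is $a$. The line $l$ is a
connected component of the preimage of the embedded cycle, and its
stabilizer is $\langle\gamma\rangle$. So for
$g\notin\langle\gamma\rangle$, the lines $l$ and $gl$ are disjoint,
and thus at least $\lambda$ apart. It follows that
$$d(a,ga)\geq\lambda/2-2r-2H,$$
which is at least $R$ for large $\lambda$.
\end{proof}

\begin{lemma}\label{disk}
Let $\ell,R>0$. For every sufficiently large $m$, there is a
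hyperbolic orbifold which is a disk with $m$ cone points of order
$2$ and geodesic boundary of length $\ell$, such that distinct
boundary lines of its universal cover $P\subset\Hyp^2$ are at least
$R$ apart.
\end{lemma}

\begin{proof}
Let $m\geq3$, set $a=\ell/m$, and define $b>0$ by
$$\sinh(a/2)\sinh(b/2)=\cos(\pi/m).$$
Note that $b\to\infty$ as $m\to\infty$. By \cite[Sec.~2.3]{buser},
there is a hyperbolic quadrilateral $OABC$ with angle $\pi/m$ at $O$,
right angles at $A,B,C$, and sides $|AB|=a/2$ and $|BC|=b/2$.
Reflecting it repeatedly around $O$ gives a right-angled $2m$-gon,
whose sides have alternating lengths $a$ and $b$. Glue each side of
length $b$ to itself by the half-turn about its midpoint. The result
is a disk with $m$ cone points of angle $\pi$ and geodesic boundary
of length $ma=\ell$.

The side $BC$ is the common perpendicular of the lines $AB$ and
$CO$. So the perpendiculars of length less than $b/2$ erected on
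$AB$ stay inside the quadrilateral. They sweep out an embedded collar
of the boundary of the disk, which contains no cone point. The lifts
of this collar are disjoint, so distinct boundary lines of $P$ are at
least $b$ apart.
\end{proof}

In Lemma \ref{disk}, the set $P$ is closed and convex. The orbifold
group
$$\Delta=\langle\sigma_1,\dots,\sigma_m\mid
\sigma_1^2=\dots=\sigma_m^2=1\rangle$$
acts on it cocompactly, with each $\sigma_i$ a half-turn. It permutes
the boundary lines transitively. One of them has stabilizer generated
by $\sigma_1\cdots\sigma_m$, a translation of length $\ell$.

\begin{proposition}\label{group}
Let $K$ be a finite connected $2$-dimensional simplicial complex with
$N\geq3$ triangles. For every sufficiently large even $m$, there is
an admissible group $\Gamma\subset\Isom^+(\Hyp^4)$ such that:
\begin{enumerate}
\item the quotient of $\Gamma$ by the subgroup generated by its
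involutions is isomorphic to $\pi_1(K)$,
\item $\Gamma$ has $Nm$ conjugacy classes of involutions, and
$b_i(\Gamma)=b_i(K)$,
\item $\Gamma$ is Zariski dense in $\PSp(V)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\nu_1,\dots,\nu_N\in\bR^2$ be the unit vectors with arguments
$2\pi j/N$. Set
$$\kappa=\max\{0,\cos(2\pi/N)\},\quad c=c(\kappa),\quad
r=4(c+\delta),\quad R=3r.$$
Let $F$ be the fundamental group of the $1$-skeleton of $K$. It is
free of rank at least $2$. Let $\gamma_1,\dots,\gamma_N\in F$
represent the boundaries of the triangles. Embed $F$ into
$\Isom^+(\Hyp^2)$ as in Lemma \ref{graph}, and let $a_j$ and $\ell_j$
be the axis and translation length of $\gamma_j$. Take $m$ even and
so large that Lemma \ref{disk} applies to $(\ell_j,R)$ for all $j$.
We obtain convex sets $P_j$ and groups
$\Delta_j=\langle\sigma_{j,1},\dots,\sigma_{j,m}\rangle$. Define
$$\Gamma\coloneqq(F*\Delta_1*\dots*\Delta_N)\big/
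\big(\gamma_j=\sigma_{j,1}\cdots\sigma_{j,m},\ 1\leq j\leq N\big).$$

\smallskip
{\it Step 1: The abstract group.}
The group $\Gamma$ is the fundamental group of a star-shaped graph of
groups. The central group is $F$, the outer groups are the
$\Delta_j$, and the edge groups are infinite cyclic. A nontrivial
finite subgroup fixes a vertex of the Bass--Serre tree. It fixes only
one, as the edge groups are torsion-free. Since $F$ is free and
$\Delta_j$ is a free product of groups of order $2$, the subgroup is
conjugate to exactly one $\langle\sigma_{j,i}\rangle$.

Killing all the $\sigma_{j,i}$ leaves
$F/\langle\!\langle\gamma_1,\dots,\gamma_N\rangle\!\rangle=\pi_1(K)$.
Each $\Delta_j$ is $\bQ$-acyclic, so the Mayer--Vietoris sequence
gives $b_i(\Gamma)=b_i(K)$. This proves (1) and (2). Finally, a
torsion-free subgroup of $\Gamma$ acts on the tree with free vertex
and edge stabilizers, so its cohomological dimension is at most $2$.

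\smallskip
{\it Step 2: The action on $\Hyp^4$.}
Let $F$ act on $\bR^{2,1}\oplus\bR^2$, trivially on the second
summand. Let $A_j\subset\bR^{2,1}$ be the linear span of $a_j$. Then
$\gamma_j$ acts trivially on $A_j^\perp\subset\bR^{4,1}$. Set
$$E_j=A_j\oplus\bR\nu_j\quad\text{and}\quad\Pi_j=E_j\cap\Hyp^4.$$
Thus $\Pi_j$ is a hyperbolic plane, meeting $\Hyp^2$ orthogonally
along $a_j$. Place $P_j$ isometrically in the half-plane
$$\{[p,s,\nu_j]\,:\,p\in a_j,\ s\geq0\}\subset\Pi_j,$$
so that $a_j$ is a boundary line, along which
$\sigma_{j,1}\cdots\sigma_{j,m}$ agrees with $\gamma_j$. This is
possible because both are translations of length $\ell_j$.

Extend each half-turn $\sigma_{j,i}$ of $\Pi_j$ to the point
reflection of $\Hyp^4$ with the same center. The extension acts by
$-1$ on $E_j^\perp$. As $m$ is even, the product
$\sigma_{j,1}\cdots\sigma_{j,m}$ acts trivially on $E_j^\perp$. It
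also fixes $\nu_j$, and agrees with $\gamma_j$ on $A_j$. So it equals
$\gamma_j$, and we have defined a homomorphism
$$\rho\colon\Gamma\to\Isom^+(\Hyp^4).$$

\smallskip
{\it Step 3: Convex cocompactness.}
Let $C\subset\Hyp^2$ be the convex hull of the limit set of $F$. Form
the tree of spaces
$$Y\coloneqq\Big((\Gamma\times_FC)\sqcup
\bigsqcup_{j=1}^N(\Gamma\times_{\Delta_j}P_j)\Big)\Big/\sim,$$
where for $g\in\Gamma$ and $p\in a_j$ we identify the points $(g,p)$
of $\Gamma\times_FC$ and of $\Gamma\times_{\Delta_j}P_j$. Call the
copies of $C$ and of the $P_j$ the {\it pieces} of $Y$. They are
arranged along the Bass--Serre tree. One copy of $P_j$ is attached to
$C$ along each line $ga_j$, for $g\in F/\langle\gamma_j\rangle$, and
one copy of $C$ is attached to $P_j$ along each boundary line.

Give $Y$ the length metric. Then $\Gamma$ acts properly and
cocompactly by isometries. So $Y$ is a geodesic space, and is
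quasi-isometric to $\Gamma$ by the \v{S}varc--Milnor lemma
\cite[Ch.~I.8]{bh}. The formula $f(g,p)=\rho(g)p$ defines an
equivariant $1$-Lipschitz map $f\colon Y\to\Hyp^4$. It maps each piece
isometrically onto a convex set.

We now check (\ref{local}). Let $x,y\in Y$ be joined by a geodesic of
length at most $2r<R$. If they lie in a common piece, there is nothing
to prove, so suppose they do not. Then the geodesic meets a copy of
$C$. It cannot meet two copies, since it would have to join distinct
boundary lines of a copy of some $P_j$, and these are at least $R$
apart. Translating by $\Gamma$, we may assume that the copy it meets
is $C$ itself. So each of $x,y$ lies in $C$, or in a piece attached
to $C$.

Suppose first that $x\in gP_j$ and $y\in g'P_k$, with $g,g'\in F$.
The geodesic meets both $ga_j$ and $g'a_k$. If $j=k$, then
$g^{-1}g'\notin\langle\gamma_j\rangle$ because the two pieces are
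distinct. The two lines are then at least $R$ apart by Lemma
\ref{graph}, which is impossible as $f$ is $1$-Lipschitz. Hence
$j\neq k$ and $\langle\nu_j,\nu_k\rangle\leq\kappa$. Since $F$ acts
trivially on $\bR^2$, we have
$$f(x)=[p,s,\nu_j]\quad\text{and}\quad f(y)=[p',s',\nu_k]$$
for some $p\in ga_j$ and $p'\in g'a_k$. The pieces are convex, so
there is a path in $Y$ from $x$ through $p$ and $p'$ to $y$, of
length $s+d(p,p')+s'$. By Lemma \ref{angle},
$$d(f(x),f(y))\geq s+d(p,p')+s'-c\geq d(x,y)-c.$$
If instead $x\in gP_j$ and $y\in C$, the same estimate applies with
$s'=0$ and any $k\neq j$. This proves (\ref{local}).

By Lemma \ref{local-global}, the map $f$ is a quasi-isometric
embedding. Hence so is an orbit map of $\rho$, and in particular
$\ker\rho$ is finite. Every $\rho(\sigma_{j,i})$ is a point
reflection, so $\rho$ is injective by Step 1. All three conditions
of Definition \ref{adm-group} now hold.

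\smallskip
{\it Step 4: Zariski density.}
Let $\mathfrak g\subset\mathfrak{so}_5(\bC)=\wedge^2\bR^{4,1}\otimes\bC$
be the Lie algebra of the Zariski closure of $\Gamma$. A
non-elementary Fuchsian group is Zariski dense in $\SO_3(\bC)$. Apply
this to $F$, and to the subgroup of even words in $\Delta_j$. We find
that $\mathfrak g$ contains $\wedge^2\bR^{2,1}$ and
$\wedge^2E_j\supset A_j\wedge\nu_j$. Since $\bR^{2,1}$ is an
irreducible representation of $\mathfrak{so}(2,1)$, it follows that
$\mathfrak g\supset\bR^{2,1}\wedge\nu_j$ for all $j$. The $\nu_j$
span $\bR^2$, so these subspaces generate $\mathfrak{so}_5(\bC)$.
This proves (3).
\end{proof}

\begin{theorem}\label{main}
Every finitely presented group $G$ is the fundamental group of a
compact complex threefold $X$ with a holomorphic contact structure.
Moreover, $X$ can be chosen so that:
\begin{enumerate}
\item $b_2(X)$ is arbitrarily large,
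\item $X$ has algebraic dimension zero, and
\item $X$ is neither bimeromorphic to a K\"ahler manifold nor of the
form $\bP(T^*S)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose a finite connected $2$-dimensional simplicial complex $K$ with
$\pi_1(K)\simeq G$ and $N\geq3$ triangles. Let $\Gamma$ be as in
Proposition \ref{group}, and put $X=X_\Gamma$. By Corollary
\ref{pi1}, it is a compact contact threefold with $\pi_1(X)\simeq G$.
Proposition \ref{betti} gives
\begin{align}\label{b2}
b_2(X)=2b_2(K)+2Nm+1,
\end{align}
where $m$ is any sufficiently large even integer. This proves (1).
Items (2) and (3) are Proposition \ref{algdim}.
\end{proof}

\begin{corollary}
Every finitely presented group is the fundamental group of a compact
complex contact manifold of each odd dimension at least $3$. It is
also the fundamental group of a compact complex fourfold with a
holomorphic Engel structure.
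\end{corollary}

\begin{proof}
Let $(X,D)$ be as in Theorem \ref{main}. For $k\geq0$, the manifold
$\bP(T^*(X\times\bP^k))$ is contact of dimension $2k+5$. The
$\bP^1$-bundle $\bP(D)\to X$ has a tautological Engel structure, the
Cartan prolongation of $D$, see \cite{ps}. All of these manifolds have
fundamental group $\pi_1(X)$.
\end{proof}

\begin{remark}
Taubes \cite{taubes} proved that every finitely presented group is
the fundamental group of a compact complex threefold. By passing to
projectivized cotangent bundles, his theorem already gives the
contact statement in dimensions at least $5$. It does not give the
statement in dimension $3$. His threefolds are twistor spaces of
anti-self-dual metrics, and the standard contact structure on a
twistor space requires the metric to be Einstein \cite{ward, sal}.

The closest earlier work is that of Panov--Petrunin \cite{pp}, who
reproved Taubes' theorem by resolving twistor spaces of closed
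hyperbolic $4$-orbifolds. We take two ideas from them: to impose
relations by attaching disks with cone points of order $2$, and to
kill the torsion by resolving a twistor space. Fine--Panov \cite{fp}
used the same orbifolds to construct real symplectic Calabi--Yau
$6$-manifolds with arbitrary fundamental group.

The groups in \cite{pp} lie in a right-angled reflection group, whose
torsion includes half-turns about planes in $\Hyp^4$. Such a
half-turn acts on $\bP^3$ like the second involution of Example
\ref{two-inv}, so Proposition \ref{quotient} does not apply to it.
The new step here is Proposition \ref{group}, in which all the
torsion consists of point reflections. We obtain it by giving up
cocompactness on $\Hyp^4$. The threefold is still compact and
contact, because the contact structure on $\bP^3$ extends over the
sphere at infinity.

Compact quotients of domains in $\bP^3$ containing lines were studied
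by Kato \cite{kato} and Seade--Verjovsky \cite{sv}. Proposition
\ref{quotient}(1) is the simplest case of a crepant resolution of a
contact singularity, see Campana--Flenner \cite{cf}. Step 3 above is
a combination argument in the style of Gromov--Lawson--Thurston
\cite{glt} and Baker--Cooper \cite{bc}.
\end{remark}

\begin{remark}
The line bundle $L$ on $X_\Gamma$ has degree $2$ on a general twistor
line, so it is never trivial. Our method does not address threefolds
whose contact structure is defined by a global holomorphic $1$-form.
\end{remark}

\section{Examples}

\begin{example}[One point reflection]
The trivial group gives $X_\Gamma=\bP^3$. Now let $\Gamma$ be
generated by a single point reflection. The blow-up of $\bP^3$ along
the two fixed lines is the bundle
$$\bP(\cO(-1,0)\oplus\cO(0,-1))\to\bP^1\times\bP^1,$$
and the involution changes the sign of one summand. So
$$X_\Gamma=\bP(\cO(-2,0)\oplus\cO(0,-2))
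=\bP(T^*(\bP^1\times\bP^1)).$$
This has $b_2=3$, as Proposition \ref{betti} predicts. Thus the two
finite admissible groups give threefolds from the projective
classification in Remark \ref{problem}.
\end{example}

\begin{example}[Several point reflections]
Take $n\geq2$ geodesic segments of length $\lambda$, leaving a point
of $\Hyp^4$ in fixed distinct directions. Let $\Gamma$ be generated
by the point reflections at their far endpoints. Reflecting the
segments repeatedly develops an $n$-valent tree into $\Hyp^4$, with
geodesic edges of length $2\lambda$. For large $\lambda$, Lemmas
\ref{angle} and \ref{local-global} show that $\Gamma$ is a convex
cocompact free product of $n$ groups of order $2$. So it is
admissible.

The contact threefold $X_\Gamma$ is simply connected, with
$b_2=2n+1$ and $b_3=0$. These are the Betti numbers of $\bP(T^*S)$
for a rational surface $S$ of Picard rank $2n$.
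\end{example}

\begin{example}[Triangulated surfaces]
We apply Proposition \ref{group} and formula (\ref{b2}) to three
small complexes.

The boundary of the tetrahedron has $N=4$. It gives simply connected
contact threefolds of algebraic dimension zero, with $b_2=8m+3$ and
$b_3=0$. The six-vertex real projective plane has $N=10$, and gives
$\pi_1=\bZ/2\bZ$ with $b_2=20m+1$ and $b_3=0$. The seven-vertex torus
has $N=14$, and gives $\pi_1=\bZ^2$ with $b_2=28m+3$ and $b_3=4$. In
each case, $m$ ranges over all sufficiently large even integers.
\end{example}

\end{document}
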